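\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\BH}{\mathscr{B}(\mathscr{H})}
\newcommand{\Cz}{C_0(X,\BH)}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\otimes}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Local maps of the suspension of $\BH$]{A short proof of reflexivity
for the automorphism and isometry groups of the suspension of $\BH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moln\'ar and Gy\H ory proved that the automorphism and isometry groups of
$C_0(\R)\ot\BH$ are algebraically reflexive when $\cH$ is separable and
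infinite dimensional. We give a short proof which treats both groups at
once. It needs neither a theorem on Jordan endomorphisms of $\BH$ nor the
Borsuk--Ulam theorem, and it removes the $\sigma$-compactness hypothesis
from their result on the isometries of $\Cz$.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

A set $\mathscr S$ of bounded linear operators on a Banach space is
\emph{algebraically reflexive} if it contains every bounded linear operator
$T$ such that $Tv\in\mathscr Sv$ for each vector $v$. For a $C^*$-algebra
$\mathcal A$, we consider the group $\Aut(\mathcal A)$ of multiplicative
linear bijections, which need not preserve the involution, and the group
$\Iso(\mathcal A)$ of surjective linear isometries. For these two sets, the
operators $T$ above are called \emph{local automorphisms} and \emph{local
surjective isometries}. Throughout, scalars are complex, $\cH$ is a separable
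infinite dimensional Hilbert space, and $X$ is a locally compact Hausdorff
space.

Questions of this type go back to Kadison \cite{Kad2} and to Larson and
Sourour \cite{LaSo}. The algebraic reflexivity of $\Aut(\BH)$ is due to
Bre\v sar and \v Semrl \cite{BrSe}, and that of $\Iso(\BH)$ to Moln\'ar
\cite{Mol1}. Moln\'ar and Gy\H ory \cite{MoGy} then obtained the same
conclusions for the suspension $C_0(\R)\ot\BH\cong C_0(\R,\BH)$. Their proof
uses the ideal structure of $\Cz$ and treats the two groups separately. In
both cases it relies on \cite[Theorem 1]{Mol1}, a surjectivity theorem for
Jordan endomorphisms of $\BH$. It finishes with a result on scalar functions
derived from the Borsuk--Ulam theorem. A similar plan is followed in
\cite{Mol2} for the order automorphisms of $C(X)\ot\BH$. The recent work of
Tian and Xu \cite{TiXu} on local and 2-local automorphisms concerns separable
$C^*$-algebras, so it does not cover the suspension.

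We prove the theorem of Moln\'ar and Gy\H ory without using any of these
results. To handle the two groups together, we put $G=\Aut(\BH)$ in the
\emph{automorphism case} and $G=\Iso(\BH)$ in the \emph{isometry case}. The
starting point is the following description, which is part of
\cite[Theorem 1]{MoGy}. For isometries it is a vector-valued Banach--Stone
theorem of the kind studied in \cite{Beh}.

\begin{theorem}\label{T:form}
A bounded linear map $\Phi:\Cz\to\Cz$ is an automorphism, respectively a
surjective isometry, if and only if
\begin{equation}\label{E:form}
\Phi(a)(x)=\tau_x\bigl(a(\vp(x))\bigr)\qquad(a\in\Cz,\ x\in X)
\end{equation}
for some homeomorphism $\vp$ of $X$ and some $\tau_x\in G$ $(x\in X)$.
\end{theorem}

The next theorem contains \cite[Theorems 2 and 3]{MoGy}. There, each group is
compared only with its own scalar counterpart, and $X$ is assumed
$\sigma$-compact in the isometry case.

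\begin{theorem}\label{T:transfer}
If at least one of $\Aut(C_0(X))$ and $\Iso(C_0(X))$ is algebraically
reflexive, then both $\Aut(\Cz)$ and $\Iso(\Cz)$ are algebraically reflexive.
\end{theorem}

The hypothesis is verified in \cite[Theorem 4]{MoGy} for open convex subsets
of $\R^n$. An elementary argument gives more.

\begin{theorem}\label{T:scalar}
If $X$ is $\sigma$-compact and first countable, then $\Aut(C_0(X))$ and
$\Iso(C_0(X))$ are algebraically reflexive.
\end{theorem}

We claim no novelty for Theorem~\ref{T:scalar}. The compact case is due to
Moln\'ar and Zalar \cite{MoZa} (see also \cite{JaRa}), and our proof adapts
that of \cite[Theorem 2.2]{Mol2}. Together, the last two theorems give the
main result of \cite{MoGy}.

\begin{corollary}\label{C:susp}
Every local automorphism of $C_0(\R)\ot\BH$ is an automorphism, and every
local surjective isometry of $C_0(\R)\ot\BH$ is a surjective isometry.
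\end{corollary}

In fact, the corollary follows directly from Theorem~\ref{T:form} and the
three lemmas below, with no need for Theorems~\ref{T:transfer} and
\ref{T:scalar}.

Two observations shorten the proof. Let $\Phi$ be a local map and fix $x$.
First, the maps $A\mapsto\Phi(fA)(x)$, $f\in C_0(X)$, form a linear space of
operators \emph{on} $\BH$ whose nonzero elements are invertible. Such a space
has dimension at most one, and this separates the variables $f$ and $A$.
Second, finitely many scalar functions can be placed on the diagonal of one
operator-valued function and told apart by their multiplicities. The local
hypothesis then supplies a single homeomorphism for all of them.

Several ingredients have earlier sources. The maps $A\mapsto\Phi(fA)(x)$, the
statement of Lemma~\ref{L:fibre}, and the use of one-dimensionality (for
spaces of operators on $\cH$) come from \cite{MoGy}. Our proof of that lemma
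combines the classical analysis of rank preservers (see \cite{Hou}), the
rank-one perturbation method of Jafarian and Sourour \cite{JaSo}, and the
idea of forcing surjectivity with one operator of dense range, as in
\cite{Mol1}. Recovering a permutation from one test element with distinct
entries is a familiar device; see, for instance, \cite[Theorem 1]{CaMo}.

\section{Proofs}

We write $\xi\ot\eta$ for the operator
$\zeta\mapsto\langle\zeta,\eta\rangle\xi$, and $A^{tr}$ for the transpose of
$A$ in a fixed orthonormal basis $(e_n)$. We use the following classical
facts.

\begin{itemize}
\item[(a)] The automorphisms of $\BH$ are the maps $A\mapsto SAS^{-1}$ with
$S$ invertible \cite{Che}. Its surjective linear isometries are the maps
$A\mapsto UAV$ and $A\mapsto UA^{tr}V$ with $U,V$ unitary \cite{Kad1}.
\item[(b)] A surjective linear isometry of a $C^*$-algebra onto itself has the
form $a\mapsto uJ(a)$, where $u$ is a unitary multiplier and $J$ is a Jordan
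*-automorphism \cite{Kad1,PaSi}.
\item[(c)] The automorphisms of $C_0(X)$ are the maps $f\mapsto f\circ\vp$,
and its surjective linear isometries are the maps
$f\mapsto t\cdot(f\circ\vp)$. Here $\vp$ is a homeomorphism of $X$, and $t$ is
continuous with $|t|=1$.
\item[(d)] By partitions of unity, a $C_0(X)$-submodule of $\Cz$ is dense if
its values at each point fill $\BH$. In particular, the functions $fA$ with
$f\in C_0(X)$ and $A\in\BH$ span a dense subspace.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:form}]
Let $\Phi$ be an automorphism or a surjective isometry. Write $\Phi=uJ$ as in
(b), taking $u=1$ and $J=\Phi$ in the automorphism case. In both cases $J$ is
a linear bijection preserving the product $a\bullet b=ab+ba$. Since
\[
[[z,b],c]=z\bullet(b\bullet c)-b\bullet(z\bullet c),
\]
it maps $Z=\{z:[[z,b],c]=0\text{ for all }b,c\}$ onto itself. If $z\in Z$ and
$F\in\BH$ has finite rank, then $[z(x),F]$ is a scalar operator of finite
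rank, hence zero. So each $z(x)$ is scalar, and $Z=C_0(X)I$. By (c), there is
a homeomorphism $\vp$ with $J(fI)=(f\circ\vp)I$. Applying $J$ to
$fI\bullet a$ gives
\begin{equation}\label{E:module}
\Phi(fa)=(f\circ\vp)\Phi(a)\qquad(f\in C_0(X),\ a\in\Cz).
\end{equation}
The ideal $\cI_y=\{a:a(y)=0\}$ consists of the products $fb$ with
$f\in C_0(X)$, $f(y)=0$ and $b\in\Cz$; to factor $a$, take
$f=\|a(\cdot)\|^{1/2}$. Hence $\Phi$ maps $\cI_{\vp(x)}$ onto $\cI_x$.
Evaluation identifies the quotients by these ideals with $\BH$, as normed
algebras. The map induced by $\Phi$ between the quotients is the required
$\tau_x\in G$.

Conversely, assume \eqref{E:form}. Then \eqref{E:module} holds, so the range
of $\Phi$ is dense by (d). In the isometry case $\Phi$ is isometric, and we
are done. In the automorphism case $\Phi$ is multiplicative. Writing $r$ for
the spectral radius, we have
\[
\|a(\vp(x))\|^2=r\bigl((a^*a)(\vp(x))\bigr)
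=r\bigl(\Phi(a^*)(x)\,\Phi(a)(x)\bigr)\le\|\Phi\|\,\|a\|\,\|\Phi(a)\|.
\]
Thus $\Phi$ is bounded below, and therefore bijective.
\end{proof}

The first lemma is the only step that uses the separability of $\cH$.

\begin{lemma}\label{L:fibre}
Let $T:\BH\to\BH$ be a bounded linear map with $T(A)\in\C\,GA$ for every $A$.
Then $T\in\C\,G$.
\end{lemma}

\begin{proof}
Assume $T\ne0$. Let $\cE$ be the group of all maps $A\mapsto UAV$ and
$A\mapsto UA^{tr}V$ with $U,V$ invertible. Its elements preserve rank and
invertibility, and they send $D=\sum_n2^{-n}e_n\ot e_n$ to operators with
dense range. Steps 1--3 show that $T\in\cE$, using only that
$T(A)\in\cE A\cup\{0\}$. In these steps we are therefore free to replace $T$
by $T(\cdot)^{tr}$.

\emph{Step 1: $T$ is injective.} If $T$ takes the same value at an invertible
and a noninvertible operator, that value must be $0$. Suppose $T(A_0)=0$ and
$A_0\xi\neq0$. Choose an invertible $C$ with $C\xi=-A_0\xi$. Then $C+A_0$ is
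not invertible and $T(C)=T(C+A_0)$, so $T(C)=0$. For any $A$, the map $T$ is
now constant on the line $A+\C C$. This line contains both invertible and
noninvertible operators, because the spectrum of $C^{-1}A$ is bounded and
nonempty. So $T(A)=0$ for all $A$, a contradiction. Consequently
$T(A)\in\cE A$ for every $A$.

\emph{Step 2: rank-one operators.} Recall that the sum of two rank-one
operators has rank at most one exactly when they share their range or their
kernel. Put $e=e_1$ and $T(e\ot e)=u\ot v$. The subspaces $T(\cH\ot e)$ and
$T(e\ot\cH)$ contain $u\ot v$ and consist of operators of rank at most one.
So each lies in the union of the subspaces $\cH\ot v$ and $u\ot\cH$, and hence
in one of them. They do not lie in the same one, since
$T(e_2\ot e+e\ot e_2)$ has rank two. After transposing if necessary, we get
\[
T(\xi\ot e)=S\xi\ot v,\qquad T(e\ot\eta)=u\ot R\eta
\]
with injective $S,R\in\BH$ satisfying $Se=u$ and $Re=v$. We claim that
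\begin{equation}\label{E:rankone}
T(\xi\ot\eta)=S\xi\ot R\eta\qquad(\xi,\eta\in\cH).
\end{equation}
We may assume $\xi,\eta\notin\C e$. As $T$ preserves rank, $T(\xi\ot\eta)$
shares neither range nor kernel with $u\ot v$, but shares one of them with
$S\xi\ot v$ and one with $u\ot R\eta$. Hence
$T(\xi\ot\eta)=c\,S\xi\ot R\eta$ for some scalar $c$. Now
\[
T\bigl((e+\xi)\ot(e+\eta)\bigr)=(u+S\xi)\ot(v+R\eta)+(c-1)S\xi\ot R\eta
\]
has rank one, while the pairs $u,S\xi$ and $v,R\eta$ are linearly
independent. This forces $c=1$.

\emph{Step 3: $T\in\cE$.} Let $A$ be invertible. Then $A-\xi\ot\eta$ is
noninvertible exactly when $\langle A^{-1}\xi,\eta\rangle=1$. Its image
$T(A)-S\xi\ot R\eta$ is noninvertible exactly when
$\langle T(A)^{-1}S\xi,R\eta\rangle=1$. These conditions are equivalent, so
scaling $\xi$ gives
\begin{equation}\label{E:inverse}
R^*T(A)^{-1}S=A^{-1}.
\end{equation}
In particular, $S$ has closed range. By \eqref{E:rankone} and continuity,
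$T(D)=SDR^*$, so $S$ also has dense range. Thus $S$ is invertible. Now
\eqref{E:inverse} shows that $R^*$ is invertible and $T(A)=SAR^*$. Since the
invertible operators span $\BH$, this holds for all $A$.

\emph{Step 4: $T\in\C\,G$.} Returning to the original map, we have $T(A)=SAQ$
for all $A$, or $T(A)=SA^{tr}Q$ for all $A$, with $S,Q$ invertible.

In the automorphism case $T$ preserves injectivity. The second form is then
excluded by the unilateral shift, whose transpose is not injective. As
$SQ=T(I)$ is scalar, $T$ is a multiple of $A\mapsto SAS^{-1}$.

In the isometry case $SUQ$ is a nonzero multiple of a unitary for every
unitary $U$. This means that $U^*S^*SU=c_U(QQ^*)^{-1}$ with $c_U>0$. Taking
norms shows that $c_U$ does not depend on $U$. So $S^*S$ commutes with all
unitaries and is scalar, and then $QQ^*$ is scalar too. Thus $S$ and $Q$ are
multiples of unitaries.
\end{proof}

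Fix mutually orthogonal projections $P_1,P_2,\dots$ on $\cH$ such that $P_k$
has rank $2^k$.

\begin{lemma}\label{L:diag}
If an element of $G$ maps $\sum_{k=1}^n\beta_kP_k$ to
$\sum_{k=1}^n\alpha_kP_k$, then $|\alpha_k|=|\beta_k|$ for every $k$.
\end{lemma}

\begin{proof}
By (a), automorphisms preserve eigenvalues and surjective isometries preserve
singular values, with multiplicities. In either case
$\sum_{|\alpha_k|=s}2^k=\sum_{|\beta_k|=s}2^k$ for every $s>0$. The claim
follows from the uniqueness of binary expansions.
\end{proof}

From now on, functions vanishing at infinity are given the value $0$ at an
added point $\infty$.

\begin{lemma}\label{L:local}
Let $\Phi$ be a local automorphism, respectively a local surjective isometry,
of $\Cz$. Then \eqref{E:form} holds with some $\tau_x\in G$ and some map
$\vp:X\to X\cup\{\infty\}$. Moreover, for any nonnegative
$f_1,\dots,f_n\in C_0(X)$ there is a homeomorphism $\psi$ of $X$ such that
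\begin{equation}\label{E:simult}
f_k\circ\vp=f_k\circ\psi\qquad(k=1,\dots,n).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{T:form}, for each $a\in\Cz$ there is a homeomorphism $\psi_a$
of $X$ with
\begin{equation}\label{E:orbit}
\Phi(a)(x)\in G\,a(\psi_a(x))\qquad(x\in X).
\end{equation}
Fix $x$ and put $T_f(A)=\Phi(fA)(x)$ for $f\in C_0(X)$. By \eqref{E:orbit} and
Lemma~\ref{L:fibre}, $T_f\in\C\,G$. In particular, each $T_f$ is zero or an
invertible operator on the Banach space $\BH$. If $T_g\neq0$ and $\lambda$ is
in the spectrum of $T_g^{-1}T_f$, then $T_{f-\lambda g}=T_f-\lambda T_g$ is
not invertible, so it is zero. Hence all the $T_f$ are multiples of one
$\tau_x\in G$, that is,
\begin{equation}\label{E:split}
\Phi(fA)(x)=\mu_x(f)\,\tau_x(A)
\end{equation}
for a bounded linear functional $\mu_x$ on $C_0(X)$, possibly zero.

Given $f_1,\dots,f_n\in C_0(X)$, apply \eqref{E:orbit} to $a=\sum_kf_kP_k$.
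Since $\Phi(a)(x)=\tau_x(\sum_k\mu_x(f_k)P_k)$, Lemma~\ref{L:diag} yields
\begin{equation}\label{E:moduli}
|\mu_x(f_k)|=|f_k(\psi_a(x))|\qquad(x\in X,\ k=1,\dots,n).
\end{equation}
For the three functions $f,g,fg$ this gives
$|\mu_x(fg)|=|\mu_x(f)|\,|\mu_x(g)|$. So $\ker\mu_x$ is a closed ideal of
codimension at most one, and $\mu_x(f)=c_xf(\vp(x))$ for some
$\vp(x)\in X\cup\{\infty\}$ and $c_x\neq0$. We take $c_x=1$ if
$\vp(x)=\infty$; otherwise the same identity gives $|c_x|=1$.

In the isometry case we absorb $c_x$ into $\tau_x$. In the automorphism case,
\eqref{E:orbit} with $a=fI$ shows that $\mu_x(f)$ is a value of $f$, so
$\mu_x$ is positive and $c_x=1$. Now \eqref{E:form} follows from
\eqref{E:split} and (d), and \eqref{E:simult} follows from \eqref{E:moduli}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:transfer}]
Let $\Phi$ and $\vp$ be as in Lemma~\ref{L:local}. Every $f\in C_0(X)$ is a
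linear combination of four nonnegative functions in $C_0(X)$. Applying
\eqref{E:simult} to them, we get $f\circ\vp=f\circ\psi$ for a homeomorphism
$\psi$ depending on $f$. Thus $f\mapsto f\circ\vp$ is both a local
automorphism and a local surjective isometry of $C_0(X)$. Under either
hypothesis it is bijective, and being multiplicative it is an automorphism.
So $\vp$ is a homeomorphism of $X$ by (c), and Theorem~\ref{T:form} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:scalar}]
Let $F$ be a local surjective isometry of $C_0(X)$. By (c), $|Ff|$ is always
the composition of $|f|$ with a homeomorphism. By $\sigma$-compactness, there
is a strictly positive $h\in C_0(X)$.

Fix $x$. The functional $\mu(f)=(Ff)(x)$ is nonzero on every function without
zeros. Suppose $f,g\in C_0(X)$ are real, $fg=0$ and $\mu(f)\mu(g)\ne0$. The
equation $\mu(h+\alpha f+\beta g)=0$ makes $\beta$ a nonconstant affine
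function of $\alpha\in\C$, so it has a solution with both $\alpha$ and $\beta$
nonreal. But then $h+\alpha f+\beta g$ has no zeros, a contradiction. Hence
the measure representing $\mu$ is supported at one point. We obtain
\[
Ff=t\cdot(f\circ\vp),\qquad \vp:X\to X,\quad 0<|t|\le1.
\]

Given $y\in X$, first countability provides $p\in C_0(X)$ with $0\le p\le1$
and $p^{-1}(1)=\{y\}$. The function $h(1-p)$ vanishes only at $y$, so its
image under $F$ has exactly one zero. Thus $\vp^{-1}(y)$ is a single point.
Since $|Fp|$ attains the value $1$, we have $|t|=1$ at that point. So $\vp$ is
a bijection and $|t|=1$ everywhere.

Now $|f|\circ\vp=|Ff|\in C_0(X)$ for all $f$. Hence $\vp$ extends to a
continuous bijection of the one-point compactification, and is a
homeomorphism. Finally, $t=Fh/(h\circ\vp)$ is continuous, so $F$ is a
surjective isometry. If $F$ is a local automorphism, then $Fh>0$, so $t=1$
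and $F$ is an automorphism.
\end{proof}

\begin{proof}[Direct proof of Corollary~\ref{C:susp}]
Apply Lemma~\ref{L:local} with $X=\R$ and
\[
f_1(s)=e^{-s^2},\qquad f_2(s)=e^{-(s-1)^2}.
\]
These two functions separate the points of $\R\cup\{\infty\}$, so
\eqref{E:simult} says that $\vp=\psi$. Thus $\vp$ is a homeomorphism of $\R$,
and Theorem~\ref{T:form} applies.
\end{proof}

The last argument explains why no algebraic topology is needed. It is observed
at the end of \cite{MoGy} that an injective nonnegative function in $C_0(X)$
would settle surjectivity at once, and that there is none even for $X=\R$.
The operator-valued function $f_1P_1+f_2P_2$ serves the same purpose.

We close by recovering the remaining assertions of \cite[Theorem 1]{MoGy},
which were not used above. Suppose a linear map $\Phi$ on $\Cz$ satisfies
\eqref{E:form} with $\tau_x\in G$ and $\vp$ merely a bijection. Then $\Phi$ is
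bounded by the closed graph theorem. Also
$|f|\circ\vp=\|\Phi(fI)(\cdot)\|\in C_0(X)$, so $\vp$ is a homeomorphism as in
the proof of Theorem~\ref{T:scalar}, and Theorem~\ref{T:form} applies. Since
$\tau_x(A)=\Phi(fA)(x)$ wherever $f\circ\vp=1$, the map $x\mapsto\tau_x$ is
strongly continuous. The same argument for $\Phi^{-1}$ gives the strong
continuity of $x\mapsto\tau_x^{-1}$.

\end{document}
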